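# How many random moments are asymptotically normal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known central limit theorems for a random point of the $n$th moment space concern a fixed number $k$ of moments. We let $k$ grow with $n$ and determine the order of the total variation distance to the normal limit. On the half line and on the real line it is $\min\{1,(k^3/n)^{1/2}\}$. The same holds on a compact interval, unless the limit measure is the arcsine law, where the order is $\min\{1,k/\sqrt n\}$. We find the limit of the distance in both critical windows, and we show that no other normal law gives a larger range of $k$.

## 1. Introduction

Let $T$ be $[0,1]$, $[0,\infty)$ or $\mathbb R$, and let $\mathcal M_n(T)$ be the set of vectors $(m_1,\dots,m_n)$ of the first $n$ moments of probability measures on $T$. Chang, Kemperman and Studden (1993) proved that the first $k$ coordinates of a uniform point of $\mathcal M_n([0,1])$ are asymptotically normal around the moments of the arcsine law. Gamboa and Lozada-Chang (2004) obtained the large deviations. Dette and Nagel (2012) constructed distributions on the two unbounded moment spaces and proved central limit theorems around the Marchenko–Pastur and semicircle moments. Dette, Tomecki and Venker (2018) extended these theorems to general potentials on all three spaces, and in 2020 to moment spaces with constraints. For the unit circle, see Gamboa and Rouault (2014).

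As far as we know, all central limit theorems for the moment vector keep $k$ fixed. They apply the delta method to a system of independent coordinates. Dette and Tomecki (2017) treat Hankel determinants of growing order, whose logarithms are sums of independent variables. The moments themselves are polynomials of growing degree in the independent coordinates, so the delta method no longer applies.

In this paper $k=k(n)\le n$ is arbitrary. We work in the class of Dette, Tomecki and Venker (2018), with one more derivative on the potentials. Let $d_{n,k}$ be the total variation distance between the standardized vector of the first $k$ moments and its normal approximation. Our main result, Theorem 4.4, gives
$$
d_{n,k}\asymp\min\{1,(k^\nu/n)^{1/2}\}\qquad(k_0\le k\le n),
$$
where $\nu=2$ if $T=[0,1]$ and the limit is the arcsine law, and $\nu=3$ otherwise. In particular, the theorems of Dette and Nagel hold in total variation exactly when $k=o(n^{1/3})$, and the theorem of Chang, Kemperman and Studden exactly when $k=o(n^{1/2})$. These ranges cannot be enlarged by changing the centering or the covariance.

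We also compute the limit of $d_{n,k}$ when $k\sim tn^{1/\nu}$. For the uniform distribution it is $\operatorname{erf}(t/4)$. For $\nu=3$ it is a functional of Schrödinger operators with a linear potential plus white noise. In the models of Dette and Nagel this is the stochastic Airy operator of Edelman and Sutton (2007) and Ramírez, Rider and Virág (2011).

Thresholds of this kind are known for blocks of Haar orthogonal matrices (Jiang and Ma, 2019) and for Wishart matrices (Rácz and Richey, 2019). As in those papers, we study a likelihood ratio. Our recursion for the moments is a variant of the Schur algorithm, and its scaling limit is the $A$-function of Simon (1999).

## 2. Distributions on moment spaces

We use the classical coordinates $y_1,y_2,\dots$, defined by continued fractions for the formal series $F(s)=1+\sum_{j\ge1}m_js^j$.

- For $T=[0,1]$, $y_j=p_j\in(0,1)$ and $F=1/(1-sG_1)$, where $G_j=p_j/(1-(1-p_j)sG_{j+1})$. Put $\omega_j(y)=y(1-y)$.
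- For $T=[0,\infty)$, $y_j=z_j>0$ and $F=F_1$, where $F_j=1/(1-z_jsF_{j+1})$. Put $\omega_j(y)=y$.
- For $T=\mathbb R$, $y_{2j-1}=b_j\in\mathbb R$, $y_{2j}=a_j>0$ and $F=F_1$, where $F_j=1/(1-b_js-a_js^2F_{j+1})$. Put $\omega_{2j-1}=1$ and $\omega_{2j}(y)=y$.

Let $I_j$ be the range of $y_j$. The map $\varphi_k:(y_1,\dots,y_k)\mapsto(m_1,\dots,m_k)$ is polynomial and takes $I_1\times\dots\times I_k$ bijectively onto the interior of $\mathcal M_k(T)$. The moment $m_j$ depends only on $y_1,\dots,y_j$, and it is affine in $y_j$ with slope $\prod_{l<j}\omega_l(y_l)$. See Wall (1948), Dette and Studden (1997) and Dette and Nagel (2012).

Let $V_j$ be functions depending only on the parity of $j$, and let $\gamma_j>-1$ be a bounded sequence. We draw a point of $\mathcal M_n(T)$ with density proportional to $\prod_{j\le n}\omega_j(y_j)^{\gamma_j}e^{-nV_j(y_j)}$ and write $\mathbf m_k^{(n)}$ for its first $k$ coordinates. The $y_j$ are then independent, with densities proportional to
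$$
\omega_j(y)^{\gamma_j-j}e^{-nW_j(y)},\qquad W_j=V_j-\log\omega_j. \tag{2.1}
$$

**Assumption.** For $i=1,2$, the function $V_i$ is continuous on the closure of $I_i$. The function $W_i$ has a unique minimizer $y_i^*\in I_i$, is $C^3$ near it, and satisfies $W_i''(y_i^*)>0$. If $I_i$ is unbounded, then $\liminf_{|y|\to\infty}W_i(y)/\log|y|>0$.

The uniform distribution on $\mathcal M_n([0,1])$ is the case $V_j=0$, $\gamma_j=0$. Theorem 3.4 of Dette and Nagel (2012) concerns $T=[0,\infty)$ and $V_j(z)=z$. Their model on $\mathcal M_{2n-1}(\mathbb R)$ has the form (2.1) with $2n$ in place of $n$, $V_1(y)=y^2/2$ and $V_2(y)=y$. Here their parameters must be $\delta_{2j-1}=n$ and $\delta_{2j}=2n$, so that $a_j\to1$. Our proofs use only (2.1) and the boundedness of $(\gamma_j)$.

Extend $y_1^*,y_2^*$ periodically, and mark all quantities belonging to this sequence with a star. Let $A_k$ be the Jacobi matrix of $\varphi_k$ at $y^*$, and put
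$$
\Sigma_k=A_k\operatorname{diag}\big(1/W_j''(y_j^*)\big)A_k^T,\qquad
d_{n,k}=d_{TV}\big(\sqrt n(\mathbf m_k^{(n)}-\mathbf m_k^*),\ \mathcal N(0,\Sigma_k)\big).
$$
Here $d_{TV}$ is the supremum of the difference of probabilities over Borel sets. Since $A_k$ is triangular, $d_{n,k}$ is nondecreasing in $k$.

We speak of the *arcsine case* if $T=[0,1]$ and $p_1^*=p_2^*=1/2$, and of the *generic case* otherwise. Set
$$
\nu=2\ \text{(arcsine case)},\qquad \nu=3\ \text{(generic case)},\qquad \rho=(k^\nu/n)^{1/2}.
$$
Throughout, $n$ is sufficiently large. The constants $c,C>0$ may depend on the model and on an upper bound for $\rho$, but not on $n$ or $k$.

The three spaces can be treated together by means of the following constants, in which $j\ge1$.

| $T$ | $c_j$ | $\theta_j$ | $\theta_0$ | $\tau$ |
|---|---|---|---|---|
| $[0,1]$ | $(p_j^*(1-p_j^*))^{-1/2}$ | $(1-2p_j^*)c_j$ | $((1-p_2^*)/p_2^*)^{1/2}$ | $1$ |
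| $[0,\infty)$ | $1/(z_j^*\sqrt{z_{j+1}^*})$ | $\sqrt{z_{j+1}^*}$ | $\sqrt{z_1^*}$ | $0$ |
| $\mathbb R$ | $(a^*)^{-1/2}$ for odd $j$, $1/a^*$ for even $j$ | $0$ for odd $j$, $1$ for even $j$ | $1$ | $0$ |

The arcsine case is exactly the case $\theta_1=\theta_2=0$. With $\epsilon_j=c_j(y_j-y_j^*)$, we always have
$$
\omega_j(y_j)/\omega_j(y_j^*)=1+\theta_j\epsilon_j-\tau\epsilon_j^2. \tag{2.2}
$$

**Lemma 2.1.** *For $y\in\mathbb R^k$, define power series in $w$ by $g_{k+1}=0$ and*
$$
g_j=w\,\frac{\epsilon_j+g_{j+1}}{1-(\theta_j-\tau\epsilon_j)g_{j+1}}\quad(1\le j\le k),\qquad
f=\frac{g_1}{1-\theta_0g_1}=\sum_{j\ge1}f_jw^j. \tag{2.3}
$$
*Then $(f_j/c_j)_{j\le k}=A_k^{-1}(\varphi_k(y)-\mathbf m_k^*)$.*

*Proof.* Put $y_j=y_j^*$ for $j>k$. We find a constant $c_0>0$ and a series $w=w(s)$, independent of $y$ and with $w(0)=0\ne w'(0)$, such that
$$
F/F^*=1+c_0f(w). \tag{2.4}
$$
This implies $(f_j)_{j\le k}=B(\varphi_k(y)-\mathbf m_k^*)$ for a constant matrix $B$. The linear part of $f_j$ is $\epsilon_j$, so $BA_k=\operatorname{diag}(c_j)$, which is the assertion.

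For $T=[0,\infty)$, take $w=\sqrt{z_1^*z_2^*}\,sF_1^*F_2^*$. The identity $1-F_j^*/F_j=sF_j^*(z_jF_{j+1}-z_j^*F_{j+1}^*)$ says that $(1-F_j^*/F_j)/\sqrt{z_j^*}$ satisfies the recursion for $g_j$. Hence (2.4) holds with $c_0=\sqrt{z_1^*}$.

For $T=\mathbb R$, take $w=\sqrt{a^*}\,sF^*$. The series $u_j=1-F^*/F_j$ satisfy
$$
u_j=w\epsilon_{2j-1}+w^2\frac{\epsilon_{2j}+u_{j+1}}{1-u_{j+1}}.
$$
Thus $u_j=g_{2j-1}$, and (2.4) holds with $c_0=1$.

For $T=[0,1]$, put $o_j=(p_j^*/(1-p_j^*))^{1/2}$ and $w=sG_1^*G_2^*/(o_1o_2)$. Then $\theta_j=o_j^{-1}-o_j$ and $G_j^*=p_j^*(1+wo_{j+1}/o_j)$. The recursion for $G_j$ becomes
$$
\frac{G_j}{G_j^*}=\frac{1+\epsilon_j/o_j}{1+(wo_{j+1}/o_j)\,[1-(1-o_j\epsilon_j)G_{j+1}/G_{j+1}^*]}.
$$
We claim that $G_j/G_j^*=(1+g_j/(o_jw))/(1+o_{j+1}g_j)$. This is true for $j=k+1$. Inserting it for $j+1$ turns the right side above into
$$
\frac{1-(\theta_j-\epsilon_j)g_{j+1}+(\epsilon_j+g_{j+1})/o_j}{1-(\theta_j-\epsilon_j)g_{j+1}+o_{j+1}w(\epsilon_j+g_{j+1})},
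$$
which proves it for $j$. Finally, $sG_1^*/(1-sG_1^*)=o_1o_2w/(p_2^*(1-o_1o_2w))$, so
$$
1-\frac{F^*}{F}=\frac{sG_1^*}{1-sG_1^*}\Big(\frac{G_1}{G_1^*}-1\Big)=\frac{c_2g_1}{1+o_2g_1}.
$$
Since $c_2=o_2+o_2^{-1}$, this is (2.4) with $c_0=c_2$. ∎

Next we replace the coordinates by normal variables. Put $\sigma_j^2=c_j^2/W_j''(y_j^*)$ and $\mu_j=-\theta_j\sigma_j^2$. The *Gaussian model* is
$$
\epsilon_j=\frac{\sigma_jZ_j}{\sqrt n}+\frac{\mu_jj}{n},\qquad Z_1,Z_2,\dots\ \text{independent }\mathcal N(0,1). \tag{2.5}
$$

**Lemma 2.2.** *If $k/\sqrt n$ is bounded, the laws of $(\epsilon_j)_{j\le k}$ under (2.1) and (2.5) are at total variation distance at most $C\sqrt{k/n}$.*

*Proof.* Fix $j\le k$ and drop the index on $W$ and $\omega$. Under (2.1), the variable $x=\sqrt n\,\epsilon_j$ has density proportional to
$$
u(x)=\exp\{-n(W(y)-W(y^*))+(\gamma_j-j)\log(\omega(y)/\omega(y^*))\}.
$$
Under (2.5), its density is proportional to $v(x)=\exp\{-x^2/(2\sigma_j^2)-j\theta_jx/\sqrt n\}$.

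Take $\delta>0$ small. For $|x|\le\delta\sqrt n$, Taylor's formula and (2.2) give
$$
|\log u-\log v|\le C(1+|x|^3)/\sqrt n,\qquad u,v\le Ce^{-x^2/(4\sigma_j^2)}.
$$
For $|x|>\delta\sqrt n$, the Assumption gives $W(y)-W(y^*)\ge c$ and $|\log(\omega(y)/\omega(y^*))|\le C(W(y)-W(y^*))$. Hence $u\le e^{-n(W(y)-W(y^*))/2}$ there. Some fixed power of $e^{-W}$ is integrable, so this region has exponentially small mass for $u$, and clearly also for $v$.

Thus $\int(\sqrt u-\sqrt v)^2\le C/n$, while $\int v\ge c$. The squared Hellinger distance of the normalized densities is therefore at most $C/n$. It is subadditive over independent coordinates, and the lemma follows. ∎

## 3. Normal approximation for a growing number of moments

From now on we work in the Gaussian model, with $\rho$ bounded. Put $X_j=\sqrt nf_j/\sigma_j$ and $X=(X_j)_{j\le k}$. By Lemmas 2.1 and 2.2,
$$
|d_{n,k}-d_{TV}(X,\mathcal N(0,I_k))|\le C\rho/\sqrt k. \tag{3.1}
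$$
The slope formula for $m_j$ and (2.2) show that
$$
X_j=\Lambda_jZ_j+\Delta_j,\qquad \Lambda_j=\prod_{l<j}(1+\theta_l\epsilon_l-\tau\epsilon_l^2), \tag{3.2}
$$
where $\Delta_j$ is *predictable*, that is, a function of $Z_1,\dots,Z_{j-1}$. The lemmas below hold for any $\sigma_1,\sigma_2>0$ and, in the generic case, for any $\mu_1,\mu_2$.

We use two standard facts.

**(F1)** For polynomials of degree at most three in independent normal variables, all $L^m$ norms with $1\le m<\infty$ are equivalent, uniformly in the number of variables (Janson, 1997, Chapters 5 and 6). By the Paley–Zygmund inequality, a centered such polynomial $\Xi$ satisfies $P(\Xi\ge c\|\Xi\|_2)\ge c$. Also, convergence of such polynomials to zero in probability implies convergence in $L^2$.

**(F2)** If the $H_j$ are predictable and $\sum H_j^2\to v^2\in[0,\infty)$ in probability, then $\sum H_jZ_j\to\mathcal N(0,v^2)$ in law. This follows by writing the sum as a time-changed Brownian motion.

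Let $\ell$ and $q=\sum q_jw^j$ be the linear and quadratic parts of $f$ in the variables $\epsilon_j$. With $\ell_j=\sum_{a=j}^kw^{a-j+1}\epsilon_a$, expansion of (2.3) gives $\ell=\ell_1$ and $q=\theta_0\ell^2+\sum_{j=1}^k\theta_jw^{j-1}\ell_j\ell_{j+1}$. For $j\le k$, therefore,
$$
q_j=q_j^\circ+\epsilon_j\sum_{1\le a<j}\theta_a\epsilon_a,\qquad
q_j^\circ=\sum_{a,b<j\le a+b}\theta_{a+b-j}\,\epsilon_a\epsilon_b. \tag{3.3}
$$

Put $\eta=\sqrt{k/n}$. For $|w|\le1$, let $\kappa(w)=\min\{k,2/|1-w^2|\}$ in the generic case and $\kappa(w)=1$ in the arcsine case. Write $\langle\cdot\rangle_r$ for the average over $|w|=r\le1$. Since $|1-w^2|\ge|\sin\arg w|$, we have $\langle\kappa^2\rangle_r\le Ck$ and $\langle\kappa^4\rangle_r\le Ck^3$. In both cases this gives
$$
\kappa\eta\le\rho,\qquad k\eta^2\langle\kappa^2\rangle_r=n\eta^4\langle\kappa^2\rangle_r\le C\rho^2,\qquad n\eta^6\langle\kappa^4\rangle_r\le C\rho^4k^{\nu-3}. \tag{3.4}
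$$
Below, $\|\cdot\|$ is an $L^m$ norm of any fixed order $m\ge2$, and products are estimated by Hölder's inequality.

**Lemma 3.1.** *For $0<r<1$ there is an event $\Omega_r$ with $P(\Omega_r^c)\le C\rho^2/(k(1-r))$ on which $f$ is holomorphic near $\{|w|\le r\}$. For $|w|\le r$,*
$$
\|1_{\Omega_r}(f-\ell)(w)\|\le C\kappa\eta^2,\qquad \|1_{\Omega_r}(f-\ell-q)(w)\|\le C\kappa^2\eta^3 .
$$

*Proof.* Write $g_j=N_j/D_j$, where $N_{k+1}=0$, $D_{k+1}=1$ and
$$
N_j=w(\epsilon_jD_{j+1}+N_{j+1}),\qquad D_j=D_{j+1}-(\theta_j-\tau\epsilon_j)N_{j+1}. \tag{3.5}
$$
Then $f=N_1/D_0$ with $D_0=D_1-\theta_0N_1$. Summing (3.5), we get for $j\ge1$
$$
N_j=\sum_{i=j}^kw^{i-j+1}\epsilon_iD_{i+1},\qquad
D_j=1-\sum_{i=j}^kK_{ji}\epsilon_iD_{i+1}+\tau\sum_{i=j}^k\epsilon_iN_{i+1}, \tag{3.6}
$$
where $K_{ji}=\sum_{l=j}^{i-1}\theta_lw^{i-l}$. This consists of two geometric sums in $w^2$, so $|K_{ji}|\le C\kappa$ for $|w|\le1$.

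If each $H_i$ is a function of $\epsilon_{i+1},\dots,\epsilon_k$, then
$$
\Big\|\sum_i\epsilon_iH_i\Big\|^2\le\frac Cn\sum_i\|H_i\|^2. \tag{3.7}
$$
For the centered part of $\epsilon_i$, this follows from the inequalities of Burkholder and Minkowski, with the order of the indices reversed. For the means it follows from Cauchy–Schwarz, since $\sum(\mathbb E\epsilon_i)^2\le C\rho^2/n$.

Applying (3.7) to (3.6) yields
$$
\|D_j\|^2\le2+\frac{C\kappa^2}{n}\sum_{i=j+1}^{k+1}\|D_i\|^2.
$$
As $k\kappa^2/n\le\rho^2$, Gronwall's inequality gives $\|D_j\|\le C$. Let $D_j^{(1)}$ be the linear part of $D_j$, and let $N^{(2)}=\sum w^i\epsilon_iD^{(1)}_{i+1}$ be the quadratic part of $N_1$. Repeated use of (3.6) and (3.7) gives, in this order,
$$
\|N_j\|\le C\eta,\qquad \|D_j-1\|\le C\kappa\eta,\qquad \|N_1-\ell\|\le C\kappa\eta^2,
$$
$$
\|D_j-1-D_j^{(1)}\|\le C\kappa^2\eta^2,\qquad \|N_1-\ell-N^{(2)}\|\le C\kappa^2\eta^3 .
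$$
The bounds on $D_j$ extend to $j=0$. Also $\|\ell\|\le C\eta$, and $q=N^{(2)}-\ell D_0^{(1)}$ satisfies $\|q\|\le C\kappa\eta^2$.

Define $\Omega_r=\{\max_{|w|\le r}|D_0(w)-1|\le1/2\}$. Cauchy–Schwarz for the Taylor coefficients gives
$$
\max_{|w|\le r}|D_0-1|^2\le\frac{\langle|D_0-1|^2\rangle_1}{1-r^2}.
$$
Markov's inequality and (3.4) now bound $P(\Omega_r^c)$ as claimed. The two estimates follow from $|D_0|\ge1/2$ and the identities
$$
D_0(f-\ell)=(N_1-\ell)-\ell(D_0-1),
$$
$$
D_0(f-\ell-q)=(N_1-\ell-N^{(2)})-\ell(D_0-1-D_0^{(1)})-q(D_0-1).\qquad∎
$$

The triangular map $Z\mapsto X$ is injective on the set where all $\Lambda_j\ne0$, which has full measure. The ratio of the standard normal density to the density of $X$, evaluated at $X$, is therefore
$$
L=\prod_{j\le k}|\Lambda_j|\,e^{(Z_j^2-X_j^2)/2},\qquad\text{and}\qquad d_{TV}(X,\mathcal N(0,I_k))=\mathbb E(1-L)_+ . \tag{3.8}
$$
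Put $\bar\Delta_j=(\mu_jj/\sqrt n+\sqrt n\,q_j^\circ)/\sigma_j$. Sums over $j$ run from $1$ to $k$.

**Lemma 3.2.** *We have*
$$
\mathbb E\sum(\Lambda_j-1)^2=\mathbb E\sum(X_j-Z_j-\Delta_j)^2\le C\rho^2/k,\qquad \mathbb E\min\Big\{1,\sum\Delta_j^2\Big\}\le C\rho^2 . \tag{3.9}
$$
*If $k\to\infty$, then $\sum\Delta_j^2=O_P(\rho^2)$ and*
$$
\sum(\Delta_j-\bar\Delta_j)^2=O_P(\rho^2/k+\rho^4k^{\nu-3}), \tag{3.10}
$$
$$
\log L=-\sum\Delta_jZ_j-\tfrac12\sum\Delta_j^2+O_P(\rho/\sqrt k). \tag{3.11}
$$

*Proof.* In the generic case, the independent factors of $\Lambda_j$ have mean $1+O(k/n)$ and variance $O(1/n)$. Hence $\mathbb E(\Lambda_j-1)^2\le C(k/n+k^4/n^2)\le Ck/n$. In the arcsine case they have mean $1+O(1/n)$ and variance $O(n^{-2})$, so $\mathbb E(\Lambda_j-1)^2\le Ck^2/n^2\le C/n$. With (3.2), this proves the first part of (3.9).

Take $r=e^{-\alpha/k}$ with $1\le\alpha\le k$. Lemma 3.1, Parseval's identity on $|w|=r$ and (3.4) give $P(\Omega_r^c)\le C\rho^2/\alpha$ and
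$$
\mathbb E\,1_{\Omega_r}n\sum(f_j-\epsilon_j)^2\le Ce^{2\alpha}\rho^2,\qquad
\mathbb E\,1_{\Omega_r}n\sum(f_j-\epsilon_j-q_j)^2\le Ce^{2\alpha}\rho^4k^{\nu-3}.
$$
Moreover,
$$
X_j-Z_j=\big(\mu_jj/\sqrt n+\sqrt n(f_j-\epsilon_j)\big)/\sigma_j,\qquad \sum\mu_j^2j^2/n\le C\rho^2. \tag{3.12}
$$
The choice $\alpha=1$ gives the second part of (3.9), and a large fixed $\alpha$ gives $\sum\Delta_j^2=O_P(\rho^2)$. By (3.3) and (3.7), $n\,\mathbb E\sum(q_j-q_j^\circ)^2\le C\rho^2/k$; in the arcsine case this sum vanishes. This proves (3.10).

With $\lambda_j=\Lambda_j-1$, the remainder in (3.11) is
$$
\sum(\log|\Lambda_j|-\lambda_j)-\sum\lambda_j(Z_j^2-1)-\tfrac12\sum\lambda_j^2Z_j^2-\sum\lambda_j\Delta_jZ_j .
$$
By (3.9), the first and third sums are $O_P(\rho^2/k)$. The second has orthogonal terms and is $O_P(\rho/\sqrt k)$. The last is $O_P(\rho^2/\sqrt k)$ by Cauchy–Schwarz. ∎

**Theorem 3.3.** *We have $d_{n,k}\le C\rho$ for all $1\le k\le n$. If $k\to\infty$ and $\rho\to0$, then $\liminf d_{n,k}/\rho>0$.*

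*Proof.* We may assume $\rho\le1$. Put $\mathcal E_j=\sum_{l\le j}(\Delta_l^2+(\Lambda_l-1)^2)$, which is predictable. Let $X_j'=X_j$ if $\mathcal E_j\le1/4$, and $X_j'=Z_j$ otherwise. By (3.9), $P(X'\ne X)\le C\rho^2$.

Given $X_1',\dots,X_{j-1}'$, which determine $Z_1,\dots,Z_{j-1}$, the law of $X_j'$ is either $\mathcal N(0,1)$ or $\mathcal N(\Delta_j,\Lambda_j^2)$ with $|\Lambda_j-1|\le1/2$. In the second case its relative entropy with respect to $\mathcal N(0,1)$ is at most $C(\Delta_j^2+(\Lambda_j-1)^2)$. By the chain rule, the relative entropy of $X'$ with respect to $\mathcal N(0,I_k)$ is at most $C\,\mathbb E\min\{1,\mathcal E_k\}\le C\rho^2$. Pinsker's inequality and (3.1) give the upper bound.

Now let $k\to\infty$ and $\rho\to0$. By (3.10), (3.11) and (F2),
$$
\log L=-\Xi+o_P(\rho),\qquad \Xi=\sum\bar\Delta_jZ_j .
$$
For $a<b<j\le a+b$, the coefficient of $Z_aZ_b$ in $\bar\Delta_j$ is $2\theta_{a+b-j}\sigma_a\sigma_b/(\sigma_j\sqrt n)$. It is nonzero for at least $ck^\nu$ triples $(a,b,j)$. Hence $\mathbb E\Xi^2=\sum\mathbb E\bar\Delta_j^2\ge c\rho^2$. As $\Xi$ is a centered polynomial of degree at most three, (F1) gives $P(\log L\le-c\rho)\ge c$ for large $n$. The lower bound follows from (3.8) and (3.1). ∎

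## 4. The critical window

We begin with the arcsine case, where the quadratic approximation is still accurate at the threshold.

**Theorem 4.1.** *In the arcsine case, let $k/\sqrt n\to t\in(0,\infty)$. Then*
$$
d_{n,k}\to\operatorname{erf}(v/\sqrt8),\qquad v^2=\frac{t^2}{4}\Big(3\sigma_2^2+\frac{\sigma_1^4}{\sigma_2^2}\Big).
$$
*For the uniform distribution on $\mathcal M_n([0,1])$, the limit is $\operatorname{erf}(t/4)$.*

*Proof.* Here $\bar\Delta_j=H_j(Z)$, where
$$
H_j(x)=\frac1{\sigma_j\sqrt n}\sum_{a+b=j}\sigma_a\sigma_bx_ax_b .
$$
The quantity $n\,\mathbb E\bar\Delta_j^2$ equals $2j\sigma_2^2+O(1)$ for odd $j$ and $j(\sigma_1^4+\sigma_2^4)/\sigma_2^2+O(1)$ for even $j$. Thus $\mathbb E\sum\bar\Delta_j^2\to v^2$.

The variable $n\sum\bar\Delta_j^2$ is a sum of terms $Z_aZ_bZ_{a'}Z_{b'}$ with $a+b=a'+b'$ and bounded coefficients. In Wick's formula for its variance, each pairing leaves four free indices and connects the two groups of factors. The relation $a+b=a'+b'$ is then a nontrivial constraint on these indices. Hence $\operatorname{Var}\sum\bar\Delta_j^2=O(k^3/n^2)\to0$.

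By (3.10), $\sum\Delta_j^2\to v^2$ in probability. By (3.11) and (F2), $\log L\to\mathcal N(-v^2/2,v^2)$ in law. Now (3.8) and (3.1) give the limit. For the uniform distribution, $\sigma_1^2=\sigma_2^2=1/2$. ∎

In the generic case, the full nonlinearity of (2.3) survives near $w=\pm1$. Let $B_1,B_2$ be independent standard Brownian motions and put
$$
\theta^\pm=\frac{\theta_2\pm\theta_1}{2},\qquad
Y^\pm(x)=\frac{\sigma_2B_2(x)\pm\sigma_1B_1(x)}{\sqrt2}+\frac{\mu_2\pm\mu_1}{4}x^2 .
$$
For $t>0$, $\lambda\in\mathbb C$ and either sign, consider on $[0,t]$ the linear system
$$
N(x)=\int_x^te^{-\lambda y}D(y)\,dY^\pm(y),\qquad D(x)=1-\theta^\pm\int_x^te^{\lambda y}N(y)\,dy. \tag{4.1}
$$
Since $D$ is $C^1$, the first integral is defined pathwise. With $S(x)=\int_x^te^{-\lambda y}dY^\pm(y)$ and $M=N-SD$, integration by parts turns (4.1) into
$$
M'=-\theta^\pm e^{\lambda x}S\,(M+SD),\qquad D'=\theta^\pm e^{\lambda x}(M+SD),\qquad M(t)=0,\quad D(t)=1. \tag{4.2}
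$$
So the solution exists and is unique. We define $R^\pm$ through its Laplace transform,
$$
\int_0^\infty e^{-\lambda x}R^\pm(x)\,dx=\frac{N(0)}{D(0)}-S(0)\qquad\text{for }\operatorname{Re}\lambda\text{ large}. \tag{4.3}
$$

The next lemma shows that $R^\pm$ exists. Put $h=n^{-1/3}$. For $i=1,2$ and $j\ge1$ with $j\equiv i\pmod 2$, realize
$$
Z_j=\frac{B_i((j+1)h)-B_i((j-1)h)}{\sqrt{2h}}.
$$
Let $R_{n,i}$ be the step function that equals the $j$th coefficient of $h^{-2}(f-\ell)$ on $[(j-1)h,(j+1)h)$ for these $j$, and vanishes elsewhere.

**Lemma 4.2.** *In the generic case, let $kh\to t\in(0,\infty)$. There are random functions $R^\pm\in L^2_{\rm loc}[0,\infty)$ satisfying (4.3) almost surely, and*
$$
R_{n,i}\to R^++(-1)^iR^-\quad\text{in }L^2_{\rm loc}[0,\infty)\text{ in probability}.
$$
*On $[0,t]$ the functions $R^\pm$ are adapted to $(B_1,B_2)$, and they do not change there if $t$ is increased.*

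*Proof. Step 1: convergence of the recursion.* Almost surely $h^{-1}\sum_{j\le x/h}(\pm1)^j\epsilon_j\to Y^\pm(x)$ locally uniformly, and $\max_{j\le k}|\epsilon_j|\to0$. Fix such a path and any $\lambda$, and take $w=\pm e^{-\lambda h}$. Put
$$
S_j=h^{-1}\sum_{l=j}^kw^l\epsilon_l,\qquad \zeta_j=(\theta_j-\tau\epsilon_j)w^{-j},\qquad M_j=h^{-1}w^{j-1}N_j-S_jD_j .
$$
Then (3.5) reads
$$
M_j=M_{j+1}+h\zeta_jS_j(M_{j+1}+S_{j+1}D_{j+1}),\qquad D_j=D_{j+1}-h\zeta_j(M_{j+1}+S_{j+1}D_{j+1}).
$$
Regard these as functions of $x=jh$. Summation by parts shows that $S_j\to S(x)$ uniformly. The $\zeta_j$ are bounded and converge weakly to $\theta^\pm e^{\lambda x}$. Hence $(M_j,D_j)$ is uniformly bounded and uniformly Lipschitz, and every limit point solves (4.2). By uniqueness,
$$
h^{-1}N_1\to N(0),\qquad D_0\to D(0),\qquad h^{-1}\ell\to S(0). \tag{4.4}
$$

*Step 2: convergence in $L^2$.* Fix $\alpha\ge1$ and let $\Omega^{(n)}$ be the event $\Omega_r$ for $r=e^{-\alpha h}$. For large $n$ we have $\alpha h\le1$ and $P(\Omega^{(n)})\ge1-C/\alpha$. On this event, for $\operatorname{Re}\lambda\ge\alpha$ and $w=e^{-\lambda h}$, the Laplace transform of $R_{n,i}$ is
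$$
\hat R_{n,i}(\lambda)=\frac{\sinh\lambda h}{\lambda h}\cdot\frac{(f-\ell)(w)+(-1)^i(f-\ell)(-w)}{h}.
$$
On the line $\operatorname{Re}\lambda=\alpha$ we have $\kappa(\pm w)|\sinh\lambda h|\le C$. Since $\eta^2\le Ch^2$, Lemma 3.1 gives
$$
\|1_{\Omega^{(n)}}\hat R_{n,i}(\lambda)\|_4\le C/|\lambda|. \tag{4.5}
$$
On $\Omega^{(n)}$ we have $|D_0(\pm w)|\ge1/2$. Thus (4.4) shows that, for each $\lambda$ on the line,
$$
1_{\Omega^{(n)}\cap\Omega^{(n')}}\big(\hat R_{n,i}(\lambda)-\hat R_{n',i}(\lambda)\big)\to0\quad\text{almost surely as }n,n'\to\infty .
$$
By (4.5) this convergence also holds in mean square, with the integrable bound $C/|\lambda|^2$. Plancherel's identity and dominated convergence give
$$
\mathbb E\,1_{\Omega^{(n)}\cap\Omega^{(n')}}\int_0^\infty e^{-2\alpha x}(R_{n,i}-R_{n',i})^2dx\to0 .
$$
As $\alpha$ is arbitrary, $R_{n,i}$ is Cauchy in probability in $L^2_{\rm loc}$. Write its limit as $R^++(-1)^iR^-$.

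*Step 3: identification.* Pass to an almost surely convergent subsequence. Consider the event that $\Omega^{(n)}$ occurs and $\int e^{-2\alpha x}R_{n,i}^2\,dx\le1$ for $i=1,2$. By (4.5) and Plancherel's identity, it has probability at least $1-C/\alpha$ for large $n$. So it occurs infinitely often with probability at least $1-C/\alpha$. Along those $n$, for $\operatorname{Re}\lambda>\alpha$, the Laplace transforms converge and $|D(0)|\ge1/2$. Then (4.4) gives (4.3). Letting $\alpha\to\infty$ proves (4.3) almost surely.

The last assertion holds because, for $j\le k$, the coefficient $f_j$ is a polynomial in $\epsilon_1,\dots,\epsilon_j$ that does not depend on $k$. ∎

**Theorem 4.3.** *In the generic case, let $k/n^{1/3}\to t\in(0,\infty)$ and put*
$$
U_i(x)=\frac{\mu_ix+R^+(x)+(-1)^iR^-(x)}{\sqrt2\,\sigma_i}.
$$
*Then*
$$
d_{n,k}\to\Phi(t):=\mathbb E\Big(1-\exp\Big\{-\sum_{i=1}^2\int_0^tU_i\,dB_i-\frac12\sum_{i=1}^2\int_0^tU_i^2\,dx\Big\}\Big)_+ .
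$$
*Moreover, $0<\Phi(t)<1$, and $\Phi(t)\to1$ as $t\to\infty$.*

*Proof.* Let $U_{n,i}$ equal $\Delta_j/\sqrt{2h}$ on $[(j-1)h,(j+1)h)$ for $j\le k$ with $j\equiv i\pmod 2$, and $0$ elsewhere. Then
$$
\sum\Delta_jZ_j=\sum_i\int U_{n,i}\,dB_i,\qquad \sum\Delta_j^2=\sum_i\int U_{n,i}^2\,dx .
$$
By (3.9), (3.12) and Lemma 4.2, $U_{n,i}\to U_i1_{[0,t]}$ in $L^2$ in probability. The process $U_{n,i}$ is adapted to the filtration of $B_i$ enlarged by the whole path of $B_{3-i}$, and $B_i$ is a Brownian motion in this filtration. Hence the stochastic integrals converge in probability. Now (3.11), (3.8) and (3.1) give the limit. Since the exponential is positive, $\Phi(t)<1$.

For the remaining assertions, choose a sign for which $\theta:=\theta^\pm\ne0$. By Lemma 4.2, uniformly on $[0,t]$ in probability,
$$
\mathcal X_n(x):=\frac\theta h\sum_{j\le\min(k,x/h)}(\pm1)^jf_j\ \longrightarrow\ \mathcal X(x):=\theta Y^\pm(x)+\theta\int_0^xR^\pm(y)\,dy .
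$$
Write $\theta Y^\pm(x)=\sigma B(x)+\mu x^2/2$, with $\sigma>0$ and $B$ a standard Brownian motion. The process $\mathcal X_n$ is a linear function of $X$, and the same linear function of $Z$ converges to $\sigma B$. Total variation is lower semicontinuous under weak convergence, so on $[0,t]$
$$
d_{TV}(\mathcal X,\sigma B)\le\Phi(t). \tag{4.6}
$$

We claim that almost surely
$$
\mathcal J_a(\mathcal X):=a+\int_0^a\!\!\int_0^a\big[\mathcal X(x+y)-\mathcal X(|x-y|)\big]dx\,dy\ge0\qquad(0<a\le t/2). \tag{4.7}
$$
This is a form of the Gelfand–Levitan positivity condition. By (4.1) and (4.3), the law of $\mathcal X$ depends only on $\sigma$ and $\mu$. It is therefore enough to prove (4.7) in the Gaussian model with $T=[0,\infty)$, $z_1^*=z_2^*=1$, $\sigma_1=\sigma_2=\sigma$, $\mu_1=\mu_2=\mu$ and the sign $+$.

In this model, with probability tending to one, all $z_j=1+\epsilon_j$ with $j\le k$ are positive. Then $\varphi_k(z)$ is the moment vector of a probability measure $\chi$ on $[0,\infty)$. Here $F^*=1+w$ and $s=w/(1+w)^2$. So (2.4) gives $f_j=\int Q_j\,d\chi$ for $j\le k$, where
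$$
\sum_{j\ge0}Q_j(x)w^j=\frac{1+w}{(1+w)^2-xw},\qquad Q_j(2+2\cos2\phi)=\frac{\sin(2j+1)\phi}{\sin\phi}.
$$
These polynomials satisfy $Q_iQ_j=\sum_{l=|i-j|}^{i+j}Q_l$. For $a<t/2$ and $m=\lfloor a/h\rfloor$, it follows that
$$
0\le h\int\Big(\sum_{i=1}^mQ_i\Big)^2d\chi=mh+h\sum_{i,j=1}^m\ \sum_{l=\max(1,|i-j|)}^{i+j}f_l .
$$
The right side converges in probability to $\mathcal J_a(\mathcal X)$. Continuity in $a$ proves (4.7).

By (4.6) and (4.7),
$$
1-\Phi(t)\le p(t):=P\big(\mathcal J_a(\sigma B)\ge0\text{ for all }a\le t/2\big).
$$
Write $\mathcal J_a(\sigma B)=a+\sigma a^{5/2}\Gamma_a$. Each $\Gamma_a$ is centered, normal and nondegenerate, so $p(t)<1$. By Brownian scaling,
$$
p(t)=P\big(\sigma\Gamma_a\ge-(ta)^{-3/2}\text{ for all }a\le\tfrac12\big)\ \downarrow\ P\big(\Gamma_a\ge0\text{ for all }a\le\tfrac12\big)\qquad(t\to\infty).
$$
The event that $\Gamma_a\ge0$ for all sufficiently small $a$ has probability at most $1/2$, by Fatou's lemma. By Blumenthal's zero-one law it has probability zero. Hence $p(t)\to0$. ∎

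We can now state the complete result.

**Theorem 4.4.** *Under the Assumption, on each of the three moment spaces, the following hold.*

*(a) There are $c,C,k_0>0$ such that, for all large $n$ and all $k_0\le k\le n$,*
$$
c\min\{1,(k^\nu/n)^{1/2}\}\le d_{n,k}\le C\min\{1,(k^\nu/n)^{1/2}\}.
$$
*The upper bound holds for all $k\ge1$.*

*(b) $d_{n,k}\to0$ if and only if $k/n^{1/\nu}\to0$, and $d_{n,k}\to1$ if and only if $k/n^{1/\nu}\to\infty$.*

*(c) If $\liminf k/n^{1/\nu}>0$, then $\liminf d_{TV}(\mathbf m_k^{(n)},\mathcal G_n)>0$ for every sequence of normal laws $\mathcal G_n$ on $\mathbb R^k$.*

*Proof.* If $\rho\to\infty$, monotonicity in $k$ and Theorems 4.1 and 4.3 give $d_{n,k}\to1$. If $\rho$ has a limit in $(0,\infty)$, the same theorems give a limit in $(0,1)$. Together with Theorem 3.3 and passage to subsequences, this proves (b).

If the lower bound in (a) failed, there would be a sequence with $k\to\infty$ and $d_{n,k}/\min\{1,\rho\}\to0$, along which $\rho$ converges in $[0,\infty]$. This contradicts Theorem 3.3 or the preceding paragraph.

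Suppose that (c) fails. Pass to a subsequence and to marginals, and apply Lemmas 2.1 and 2.2. We obtain $k\sim tn^{1/\nu}$ with $0<t<\infty$ and normal laws, again called $\mathcal G_n$, such that $d_{TV}(X,\mathcal G_n)\to0$.

*Generic case.* Take $a=t/4$. The variable $\mathcal J_a(\mathcal X_n)$ is an affine function of $X$, so its limit $\mathcal J_a(\mathcal X)$ is normal. It is nonnegative by (4.7), hence constant. But $\mathcal J_a(\sigma B)$ has a density, so this contradicts (4.6) and $\Phi(t)<1$.

*Arcsine case.* The variables $H_j(X)$ and $H_j(Z)$ are the $j$th coefficients of $f^2$ and $\ell^2$, multiplied by $\sqrt n/\sigma_j$. Lemma 3.1 and Parseval's identity, used as in Lemma 3.2, give
$$
\sum(H_j(X)-H_j(Z))^2=O_P(n\eta^6)=o_P(1).
$$
Put $\Xi_n(x)=\sum x_jH_j(x)$. Since $H_j(X)$ is predictable, (3.9), (3.10) and (F2) yield $\Xi_n(X)=\sum\Delta_jZ_j+\sum\Delta_j^2+o_P(1)$. Therefore
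$$
\log L=-\Xi_n(X)+v^2/2+o_P(1).
$$
For large $n$ the law $\mathcal G_n$ is nondegenerate. Its log-density $\Pi_n$ with respect to $\mathcal N(0,I_k)$ is a polynomial of degree at most two. Convergence in total variation gives $\Pi_n(X)+\log L\to0$ in probability.

The limit law of $L$ has mean one. By Le Cam's first lemma (van der Vaart, 1998, Lemma 6.4), $\mathcal N(0,I_k)$ is contiguous to the law of $X$. Hence $\Pi_n-\Xi_n+v^2/2\to0$ in probability under $\mathcal N(0,I_k)$, and by (F1) also in $L^2$.

However, the monomials $x_ax_bx_{a+b}$ with $a<b$ are orthonormal, and they are orthogonal to all other monomials of this polynomial. Their squared coefficients sum to at least $ck^2/n$, which does not tend to zero. This is a contradiction. ∎

**Remark 4.5.** In the setting of Theorem 3.4 of Dette and Nagel (2012), $A_k$ is their matrix $C$. Also $\theta^+=1$, $\theta^-=0$, $R^-=0$ and $Y^+=B-x^2/2$ for a standard Brownian motion $B$. Thus
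$$
\Phi(t)=\mathbb E\Big(1-\exp\Big\{-\int_0^t(R^+-x)\,dB-\frac12\int_0^t(R^+-x)^2dx\Big\}\Big)_+ .
$$
By (4.1), $\psi=e^{-\lambda x/2}D$ solves $-\psi''+(x-B')\psi=-\lambda^2\psi/4$ on $[0,t]$. This is the stochastic Airy equation with $\beta=4$. In this language, (4.3) says that $x-B'-R^+$ is the $A$-function, in the sense of Simon (1999), of the potential $x-B'$. We do not have a closed form for $\Phi$.

**Remark 4.6.** The hypothesis $C^3$ cannot be weakened to $C^2$, although $C^2$ suffices for fixed $k$. Take $T=\mathbb R$, $V_2(y)=y$ and $V_1(y)=y^2/2+|y|^{2+\alpha}$ with $0<\alpha<1/3$. The independent variables $\sqrt n\,b_j$ have variance $1-(c+o(1))n^{-\alpha/2}$. If $k\gg n^\alpha$, the sum of their squares distinguishes them from standard normal variables. If also $k\ll n^{1/3}$, the Gaussian model still satisfies $d_{TV}(X,\mathcal N(0,I_k))\to0$. Since $(\epsilon_j)\mapsto(f_j)$ is injective almost everywhere, it follows that $d_{n,k}\to1$ in this range.

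**Remark 4.7.** Consider the spectral measure of the Hermite $\beta$-ensemble of size $n$, for any fixed $\beta>0$. By Dumitriu and Edelman (2002), its coordinates have the form (2.1) with $V_1(y)=y^2/2$ and $V_2(y)=y$, after $n$ is replaced by $\beta n/2$ and the exponent $-j$ by $-\beta j/4$. In Lemma 2.2 this only multiplies $\mu_j$ by $\beta/4$. Hence Theorems 4.3 and 4.4 hold for the moments of this measure, with $\nu=3$.
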